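\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\co}{co}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title[Numerical ranges and universal matrices]{Matrices whose dilations are determined by the numerical range}
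\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Ando, Arveson, Mirman, and Choi and Li exhibit matrices $B$ such that every operator whose numerical range is contained in that of $B$ dilates to $B\otimes I$. The last of these is the dual form of the theorem that settled Halmos' conjecture on unitary dilations. We find all matrices with this property. Apart from an affine change of variable and direct summands that do not affect the numerical range, they are the matrices whose imaginary part has rank at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL(\HH)$ be the algebra of bounded operators on a complex Hilbert space $\HH$. To each $T\in\LL(\HH)$ one attaches a convex subset of the plane, its numerical range
\[
W(T)=\{\ip{Ty}{y}:\|y\|=1\}.
\]
An operator $A$ \emph{dilates} to $T$ if $A=V^*TV$ for some isometry $V$; nothing is required of the powers of $A$. In that case $W(A)\subset W(T)$. This paper is about the converse: when is an inclusion of numerical ranges always explained by a dilation?

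A well-known question of this kind is due to Halmos~\cite{H}, who asked whether every contraction $T$ satisfies
\[
\overline{W(T)}=\bigcap\{\overline{W(U)}: U\text{ is a unitary dilation of }T\}.
\]
Choi and Li~\cite{CL2} proved this by showing that a contraction with numerical range in a closed half-plane has a unitary dilation with numerical range in the same half-plane. Dilations of the smallest possible size are enough. This was shown by Gau, Li and Wu~\cite{GLW} for matrices and by Benhida, Gorkin and Timotin~\cite{BGT} for $C_0(N)$ contractions. Bercovici and Timotin~\cite{BT} then proved it for all contractions with equal finite defect indices, as conjectured in~\cite{BGT}.

The theorem of Choi and Li belongs to a short list of results of a common type. Call a matrix $B$ \emph{universal} if, for every Hilbert space operator $A$,
\begin{equation}\label{eq:universal}
W(A)\subset W(B)\quad\Longrightarrow\quad A\text{ dilates to }B\otimes I,
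\end{equation}
where $I$ acts on a space of suitable dimension. Equivalently, every unital positive map on $\operatorname{span}\{I,B,B^*\}$ is completely positive, so that this is a maximal operator system in the sense of~\cite{PTT}. Normal $3\times3$ matrices are universal (Mirman~\cite{M}, Nakamura~\cite{N}), and so is the $2\times2$ Jordan block (Ando~\cite{An}, Arveson~\cite{A2}). Choi and Li~\cite{CL1,CL2} added all $2\times2$ matrices and all reducible $3\times3$ matrices; the latter statement is dual to their half-plane theorem. On the other hand, neither the $3\times 3$ Jordan block nor $\diag(1,i,-1,-i)$ is universal.

Li and Poon~\cite{LP1,LP2} gave a common treatment of the positive results and found further examples. Fritz, Netzer and Thom~\cite{FNT} studied the dual problem in all dimensions and solved it for polyhedral cones, where only simplices survive. Recent work on individual small matrices can be found in~\cite{DDM}. To our knowledge, these papers leave open the problem of finding all universal matrices.

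We solve this problem (Theorem~\ref{th:main}). A matrix $B$ is universal if and only if it has a direct summand $B_0$ such that
\[
W(B_0)=W(B)\quad\text{and}\quad \rank\im(\alpha B_0+\beta I)\le1
\]
for some scalars $\alpha\ne0$ and $\beta$. Thus the theorems quoted above are all instances of one phenomenon, and there are no others. Matrices with positive imaginary part of rank one are the half-plane counterparts of the contractions with defect index one, which were the starting point of~\cite{BGT}.

Section~\ref{se:prelim} contains preliminaries. Sufficiency is short and holds in infinite dimensions too; it is proved in Section~\ref{se:rankone}, by an argument in the spirit of~\cite{LP1,LP2}. The substance of the paper is necessity. In Section~\ref{se:deform} we show that a universal matrix without superfluous summands cannot be deformed without moving its numerical range, and deduce that its boundary eigenvectors are generically unique. In Section~\ref{se:main} these eigenvectors are used to produce the operator of rank one. Section~\ref{se:cons} gives applications, including the limits of the half-plane theorem, and the last section discusses what remains open.

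\section{Preliminaries}\label{se:prelim}

\subsection{Dilations and pencils}

We refer to~\cite{P} for completely positive maps and abbreviate ``unital completely positive'' to ``ucp''. The operator $y\mapsto\ip{y}{v}u$ is denoted by $uv^*$.

For a matrix $B$, we write $A\prec B$ if $A$ dilates to $B\otimes I$. By the theorems of Arveson and Stinespring, $A\prec B$ if and only if some ucp map defined on $\operatorname{span}\{I,B,B^*\}$, or equivalently on the full matrix algebra, sends $B$ to $A$. The relation $\prec$ is therefore transitive. We call $B$ \emph{$n$-universal} if~\eqref{eq:universal} holds for all $n\times n$ matrices $A$. It then holds for smaller matrices as well, since they can be enlarged by a scalar direct summand.

A \emph{pencil} is a real linear map $M$ from $\bbR^3$ to the selfadjoint operators on some space, say $M(x)=x_0M_0+x_1M_1+x_2M_2$. For a triple $Z=(Z_0,Z_1,Z_2)$ of selfadjoint operators we put $M(Z)=\sum_j Z_j\otimes M_j$. An operator $B$ defines a pencil and a cone,
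\[
L_B(x)=x_0I+x_1\re B+x_2\im B,\qquad C_B=\{x\in\bbR^3:L_B(x)\ge0\}.
\]
The points of $C_B$ are the affine functions that are nonnegative on $W(B)$. Hence $W(A)\subset\overline{W(B)}$ if and only if $L_A\ge0$ on $C_B$. The point $\one=(1,0,0)$ is interior to $C_B$. A ucp map sending $B$ to $A$ exists if and only if
\begin{equation}\label{eq:cp}
L_B(Z)\ge0\quad\Longrightarrow\quad L_A(Z)\ge0
\end{equation}
for all triples $Z$ of Hermitian matrices of all sizes.

\begin{lemma}\label{le:kraus}
Let $B$ be $n$-universal, and let $M$ be a pencil of size at most $n$ such that $M\ge0$ on $C_B$ and $M(\one)$ is invertible. Then there are finitely many matrices $V_r$ such that $M(x)=\sum_rV_r^*L_B(x)V_r$ for all $x$.
\end{lemma}

\begin{proof}
We have $M(\one)^{-1/2}M(x)M(\one)^{-1/2}=L_A(x)$ for a matrix $A$ with $W(A)\subset W(B)$. Write a ucp map sending $B$ to $A$ in Kraus form.
\end{proof}

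\subsection{The boundary of the numerical range}

In this subsection $B$ is a matrix and $W(B)$ has nonempty interior. Put $L=L_B$ and $R_\theta=\re(e^{-i\theta}B)$. The largest eigenvalue $h(\theta)$ of $R_\theta$ is the support function of $W(B)$; the corresponding eigenvectors will be called \emph{top eigenvectors}. Define
\[
p(\theta)=(h(\theta),-\cos\theta,-\sin\theta),\qquad\text{so that}\quad L(p(\theta))=h(\theta)I-R_\theta .
\]
Every point of $C_B$ is a nonnegative combination of $\one$ and some $p(\theta)$.

A direction $\theta$ is \emph{regular} if $R_\theta$ has the largest possible number of distinct eigenvalues. By Rellich's theorem~\cite[Chapter~II, \S6]{K}, all but finitely many directions are regular, and near a regular direction the eigenvalues and eigenprojections are analytic, with constant multiplicities. If $P$ is an eigenprojection at a regular $\theta$, differentiating the eigenvalue equation shows that
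\begin{equation}\label{eq:scalar}
PR_{\theta+\pi/2}P\text{ is a multiple of }P.
\end{equation}
We call $\theta$ \emph{curved} if it is regular and $h''(\theta)+h(\theta)>0$. This is an open condition. The outer normals of $W(B)$ at a boundary point $z$ form an arc $[\theta_1,\theta_2]$ of length less than $\pi$, and $z$ is a \emph{corner} if this length is positive.

\begin{lemma}\label{le:boundary}
\textup{(i)} If $\theta$ is curved and $u$ is a unit top eigenvector of $R_\theta$, then $\ip{L(p(\psi))u}{u}\ge c|e^{i\psi}-e^{i\theta}|^2$ for some $c>0$ and all $\psi$.

\textup{(ii)} Let $z$ be a corner with normal arc $[\theta_1,\theta_2]$. For $\theta_1<\theta<\theta_2$ the subspace $\ker L(p(\theta))$ does not depend on $\theta$, and on it $B=z$ and $B^*=\bar z$.

\textup{(iii)} $W(B)$ is the closed convex hull of its corners and of the points $\ip{Bu}{u}$, where $u$ runs over the unit top eigenvectors in curved directions.
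\end{lemma}

\begin{proof}
(i) The left side equals $h(\psi)-\re(e^{-i\psi}z)$, where $z=\ip{Bu}{u}$. This function is nonnegative, it vanishes at $\theta$, and its second derivative there is $h''(\theta)+h(\theta)>0$. Its zero set is the normal arc at $z$, which thus reduces to $\theta$.

(ii) The point $p(\theta)$ is a combination of $p(\theta_1)$ and $p(\theta_2)$ with positive coefficients, so the kernel is $\ker L(p(\theta_1))\cap\ker L(p(\theta_2))$. On this subspace $R_{\theta_j}=\re(e^{-i\theta_j}z)$ for $j=1,2$.

(iii) On an interval of regular directions, $h''+h$ is analytic and nonnegative. Either curved directions are dense in the interval, or $h''+h\equiv0$ and the interval consists of normals at a corner. So the support function of the stated hull agrees with $h$ on a dense set.
\end{proof}

\subsection{Minimal matrices}

\begin{definition}
A matrix $B$ is \emph{minimal} if $B\prec B_1$ fails for every compression $B_1$ of $B$ to a proper subspace.
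\end{definition}

A minimal matrix has no direct summand of the form $B_1\otimes I_d$ with $d\ge2$. Its irreducible summands are thus pairwise inequivalent, and any two reducing projections commute.

We write $\AAA$ for the unital $C^*$-algebra generated by $B\in\LL(\HH)$, and $\bbE$ for the trace preserving conditional expectation of $\LL(\HH)$ onto $\AAA$. The following facts come from Arveson's theory of boundary representations~\cite{A2,A3}; in finite dimensions they have short proofs.

\begin{lemma}\label{le:minimal}
\textup{(i)} If $B$ is minimal, then the identity is the only ucp map $\phi:\AAA\to\AAA$ with $\phi(B)=B$.

\textup{(ii)} Every matrix $B$ has a minimal direct summand $B_1$ with $B\prec B_1$.
\end{lemma}

\begin{proof}
(i) The Ces\`aro means of the powers of $\phi$ converge to a ucp map $\Psi$ with $\Psi\phi=\Psi$ and $\Psi(B)=B$. Let $P\in\AAA$ be the support projection of the positive functional $\omega=\tr\circ\Psi$. Then $\Psi(P)=I$, so $P$ lies in the multiplicative domain of $\Psi$ and $B=\Psi(PBP)$. By minimality $P=I$; that is, $\omega$ is faithful. Since $\omega\phi=\omega$, the positive operators $\phi(B^*B)-B^*B$ and $\phi(BB^*)-BB^*$ are zero. Hence $\phi$ is multiplicative on $\AAA$, and it fixes the generators.

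(ii) Among the compressions $B_1=V^*BV$ with $B\prec B_1$, take one of least dimension. It is minimal by transitivity. Let $\phi$ be ucp with $\phi(B_1)=B$, and apply (i) to $B_1$ and the map $a\mapsto\bbE(V^*\phi(a)V)$, where $\bbE$ is now the expectation associated with $B_1$. By the Schwarz inequality,
\[
\tr (V^*B^*VV^*BV)=\tr (B_1^*B_1)=\tr (V^*\phi(B_1^*B_1)V)\ge\tr (V^*B^*BV).
\]
Thus $(I-VV^*)BV=0$. The same holds with $B^*$ in place of $B$, so the range of $V$ reduces $B$.
\end{proof}

\section{Imaginary part of rank one}\label{se:rankone}

Here $\HH$ may be infinite dimensional. A triple $Z$ of Hermitian matrices is \emph{separable over} a cone $C\subset\bbR^3$ if there are finitely many points $x^{(r)}\in C$ and matrices $P_r\ge0$ such that $Z_j=\sum_rx^{(r)}_jP_r$ for $j=0,1,2$. In that case $M(Z)=\sum_r P_r\otimes M(x^{(r)})\ge0$ for every pencil $M$ that is nonnegative on $C$.

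\begin{lemma}\label{le:separable}
Let $\dim\HH\ge2$ and $B=X+iee^*$, where $X=X^*$ and $\|e\|=1$. If $L_B(Z)$ is positive and invertible, then $Z$ is separable over $C_B$.
\end{lemma}

\begin{proof}
For a unit vector $y\perp e$, the matrix $Z_0+\ip{Xy}{y}Z_1$ is positive definite. So $Z_0$ and $Z_1$ can be diagonalized by the same congruence, and congruences preserve both the hypothesis and the conclusion. We may then assume
\[
L_B(Z)=\bigoplus_{r=1}^m(a_rI+b_rX)+Z_2\otimes ee^*.
\]
The compression of $a_rI+b_rX$ to $e^\perp$ is positive and invertible. Let the number $-t_r$ be its Schur complement in $a_rI+b_rX$; then $(a_r,b_r,t_r)\in C_B$. The corresponding Schur complement in $L_B(Z)$ is $P=Z_2-\diag(t_r)$, and therefore $P\ge0$. Now $Z$ is the sum of the points $(a_r,b_r,t_r)$, weighted by the diagonal matrix units, and of the point $(0,0,1)\in C_B$, weighted by $P$.
\end{proof}

\begin{theorem}\label{th:rankone}
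Let $B\in\LL(\HH)$, and suppose $\rank\im(\alpha B+\beta I)\le1$ for some $\alpha\neq0$ and $\beta$. If $W(A)\subset\overline{W(B)}$, then $A=\phi(B)$ for some ucp map $\phi$. In particular, if $B$ is a matrix, then it is universal.
\end{theorem}

\begin{proof}
The statement is invariant under affine changes of variable. If $B$ is selfadjoint, with $\overline{W(B)}=[a,b]$, write $A=aP+b(I-P)$ with $0\le P\le I$, and put $\phi(f(B))=f(a)P+f(b)(I-P)$. This also covers $\dim\HH=1$. In the remaining case we may take $B$ as in Lemma~\ref{le:separable}. If $L_B(Z)\ge0$, then $(Z_0+\varepsilon I,Z_1,Z_2)$ is separable over $C_B$ for each $\varepsilon>0$. Since $L_A\ge0$ on $C_B$, letting $\varepsilon\to0$ gives~\eqref{eq:cp}.
\end{proof}

\section{Deformations of universal matrices}\label{se:deform}

In this section and in the first two lemmas of the next one we assume that
\begin{equation}\label{eq:standing}
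\dim\HH=n,\quad B\in\LL(\HH)\text{ is minimal and $n$-universal},\quad \operatorname{int}W(B)\neq\emptyset.
\end{equation}
Our first result says that a perturbation which fixes $W(B)$ to first order must be tangent to the unitary orbit of $B$. The cone $\DD$ in its proof is a variant of Lindblad's cone of generators of completely positive semigroups~\cite{Li}.

\begin{proposition}\label{pr:rigid}
Let $B'\in\LL(\HH)$ be such that $\re(e^{-i\theta}\ip{B'y}{y})=0$ for every $\theta$ and every top eigenvector $y$ of $R_\theta$. Then $B'=i[V,B]$ for some Hermitian $V$.
\end{proposition}

\begin{proof}
After a translation we have $h\ge c>0$. For real $\varepsilon$ put
\[
\eta(\varepsilon)=\max_{\theta,\ \|y\|=1}\Big(\re\big(e^{-i\theta}\ip{(B+\varepsilon B')y}{y}\big)-h(\theta)\Big).
\]
Testing on a top eigenvector shows that $\eta(\varepsilon)\ge0$. Hence, if $(\theta_\varepsilon,y_\varepsilon)$ is a maximizing pair, every limit point $(\theta,y)$ of these pairs as $\varepsilon\to0$ consists of a direction and a top eigenvector. By the hypothesis,
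\[
\eta(\varepsilon)\le|\varepsilon|\,\big|\re(e^{-i\theta_\varepsilon}\ip{B'y_\varepsilon}{y_\varepsilon})\big|=o(\varepsilon).
\]
The numerical range of $(1+\eta(\varepsilon)/c)^{-1}(B+\varepsilon B')$ is contained in $W(B)$. So there are ucp maps $\phi_\varepsilon:\AAA\to\LL(\HH)$ with
\begin{equation}\label{eq:first order}
\phi_\varepsilon(B)=B+\varepsilon B'+o(\varepsilon).
\end{equation}

Let $\iota:\AAA\to\LL(\HH)$ be the inclusion, and let $\DD$ be the closure of the set of maps $t(\phi-\iota)$, with $t\ge0$ and $\phi:\AAA\to\LL(\HH)$ ucp. This is a closed convex cone of maps that preserve adjoints and vanish at $I$. From $\phi(a^*a)\ge\phi(a)^*\phi(a)\ge\phi(a)^*a+a^*\phi(a)-a^*a$ we obtain
\begin{equation}\label{eq:dissipative}
\delta(a^*a)-\delta(a)^*a-a^*\delta(a)\ge0\qquad(\delta\in\DD,\ a\in\AAA).
\end{equation}
If equality holds for all $a$, then $\delta$ is a derivation, by polarization.

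We claim that $\delta\in\DD$ and $\delta(B)=0$ imply $\delta=0$. For $\tau\ge0$ the map $\exp(\tau\bbE\delta)$ is ucp on $\AAA$: for $\delta=t(\phi-\iota)$ it is an average of powers of $\bbE\phi$, and the general case follows by continuity. It fixes $B$, so $\bbE\delta=0$ by Lemma~\ref{le:minimal}. Then $\bbE$ annihilates the left side of~\eqref{eq:dissipative}, which must vanish because $\bbE$ is faithful. Thus $\delta$ is a derivation that is zero on $B$ and $B^*$. This proves the claim.

By compactness of the unit sphere of $\DD$, there is a constant $\kappa$ such that $\|\delta\|\le\kappa\|\delta(B)\|$ on $\DD$. In view of~\eqref{eq:first order}, the maps $(\phi_\varepsilon-\iota)/|\varepsilon|$ stay bounded. Taking limit points as $\varepsilon\to0^\pm$, we find $\delta_\pm\in\DD$ with $\delta_\pm(B)=\pm B'$. The claim gives $\delta_++\delta_-=0$. Hence~\eqref{eq:dissipative} holds for both $\delta_+$ and $-\delta_+$, and $\delta_+$ is a derivation. Derivations from a finite dimensional $C^*$-subalgebra into $\LL(\HH)$ are inner. Since $\delta_+$ preserves adjoints, it has the form $i[V,\cdot\,]$ with $V$ Hermitian.
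\end{proof}

We apply this to an isospectral deformation of Lax type. The outcome is a rank one pencil commuting with the pencil of $B$. Commuting families of this kind also occur in the theory of integrable matrices~\cite{OWY}.

\begin{proposition}\label{pr:simple}
Let $\theta$ be regular.

\textup{(i)} All eigenvalues of $R_\theta$ are simple. In particular, each eigenvector lies in one irreducible summand of $B$.

\textup{(ii)} Suppose the top eigenvector of $R_\theta$ lies in the irreducible summand $\HH_1$, of dimension $k$. Then top eigenvectors for any $k$ distinct directions in a sufficiently short interval $(\theta,\theta+\varepsilon)$ form a basis of $\HH_1$.
\end{proposition}

\begin{proof}
We may assume $\theta=0$. Write $B=X+iY$ with $X,Y$ Hermitian, let $u$ be a unit eigenvector of $X$, and put $Q=uu^*$. The proof has three steps.

\smallskip
{\bf Step 1.} Consider the Hermitian matrix $B'=i[Y,Q]$. If $y$ is an eigenvector of $R_\psi$, then
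\[
\sin\psi\,\ip{[Y,Q]y}{y}=\ip{[R_\psi,Q]y}{y}=0.
\]
If $\sin\psi=0$, then $y$ lies in the range of an eigenprojection $P$ of $X$. This projection commutes with $Q$, so $P[Y,Q]P=[PYP,Q]=0$ by~\eqref{eq:scalar}. Thus $\ip{B'y}{y}=0$ in all cases. Proposition~\ref{pr:rigid} gives a Hermitian $V$ with $[V,X]=[Y,Q]$ and $[V,Y]=0$. Together with $[Q,X]=0$, this means that
\begin{equation}\label{eq:commute}
[\,Q+sV,\ X+sY\,]=0\qquad\text{for all }s\in\bbR.
\end{equation}

Let $\HH_u$ be the cyclic subspace of $V$ generated by $u$, and let $k$ be its dimension. Define
\[
w(\lambda)=(\lambda-V|\HH_u)^{-1}u,\qquad f(\lambda)=\ip{w(\lambda)}{u}=\sum_{j=1}^k\frac{\gamma_j}{\lambda-v_j},
\]
where the $v_j$ are distinct and $\gamma_j>0$. By Cauchy's determinant formula, any $k$ vectors $w(\lambda)$ with distinct $\lambda$ form a basis of $\HH_u$. For real $\lambda\ne\lambda'$, the resolvent identity gives
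\begin{equation}\label{eq:kernel}
\ip{w(\lambda)}{w(\lambda')}=\frac{f(\lambda)-f(\lambda')}{\lambda'-\lambda}.
\end{equation}

For real $s\neq0$ the equation $f(\lambda)=s$ has $k$ distinct real solutions, and for each of them $(V+s^{-1}Q)w(\lambda)=\lambda w(\lambda)$. On $\HH_u^\perp$ the operator $V+s^{-1}Q$ equals $V$. So, for all but finitely many $s$, these $k$ numbers are simple eigenvalues of $V+s^{-1}Q$ on $\HH$. It follows from~\eqref{eq:commute} that, with finitely many exceptions,
\begin{equation}\label{eq:eigen}
(X+f(\lambda)Y)w(\lambda)=g(\lambda)w(\lambda),\qquad\lambda\in\bbR.
\end{equation}
Taking the scalar product with $w(\lambda)$ shows that $g$ is a real rational function. Moreover $\HH_u$ is invariant under $X+sY$ for infinitely many $s$, so it reduces $B$.

\smallskip
{\bf Step 2.} We show that $X+sY$ has simple spectrum on $\HH_u$ for all but finitely many $s$. By L\"uroth's theorem, $f$ and $g$ generate a field $\bbR(\chi)$, where $\chi$ is a real rational function of some degree $d$. Write $f=f_1\circ\chi$ and $g=g_1\circ\chi$. Outside a finite set, the pair $(f(\lambda),g(\lambda))$ determines $\chi(\lambda)$. By~\eqref{eq:eigen}, it is enough to prove that $d=1$.

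The function $f$ maps the upper half-plane into the lower one, so $\chi$ takes no value in $\bbR\cup\{\infty\}$ at a nonreal point. Composing $\chi$ with a real M\"obius map, we arrange that it fixes $\infty$ and maps the upper half-plane onto itself. Then $f_1$ maps the upper half-plane into the lower one and vanishes at $\infty$. Consequently
\[
\chi(\lambda)=a\lambda+b+\sum_{j=1}^{d-1}\frac{c_j}{\mu_j-\lambda},\qquad f_1(\zeta)=\sum_{j=1}^{k/d}\frac{\rho_j}{\zeta-\nu_j},
\]
with $a,c_j,\rho_j>0$ and real $b,\mu_j,\nu_j$. Put
\[
w_1(\zeta)=\Big(\frac{\sqrt{\rho_j}}{\zeta-\nu_j}\Big)_j\in\bbC^{k/d},\qquad
w_2(\lambda)=\Big(\sqrt a,\Big(\frac{\sqrt{c_j}}{\mu_j-\lambda}\Big)_j\Big)\in\bbC^d.
\]
With $\zeta=\chi(\lambda)$ and $\zeta'=\chi(\lambda')$, formula~\eqref{eq:kernel} becomes
\[
\ip{w(\lambda)}{w(\lambda')}=\frac{f_1(\zeta)-f_1(\zeta')}{\zeta'-\zeta}\cdot\frac{\zeta'-\zeta}{\lambda'-\lambda}
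=\ip{w_1(\zeta)}{w_1(\zeta')}\,\ip{w_2(\lambda)}{w_2(\lambda')}.
\]
Therefore $w(\lambda)\mapsto w_1(\chi(\lambda))\otimes w_2(\lambda)$ extends to an isometry of $\HH_u$ into $\bbC^{k/d}\otimes\bbC^d$. The dimensions agree, so we may identify the two spaces.

For all but finitely many $s$, the $k$ solutions of $f(\lambda)=s$ make up $k/d$ fibres of $\chi$, with $d$ points each. The vectors $w(\lambda)$ from the fibre over $\zeta$ are independent, so they span $w_1(\zeta)\otimes\bbC^d$. On this subspace $X+sY$ acts as the scalar $g_1(\zeta)$. Hence the restrictions of $X$ and $Y$ to $\HH_u$ commute with $I\otimes\LL(\bbC^d)$. This says that $B|\HH_u=B_1\otimes I_d$ for some $B_1$, and minimality forces $d=1$.

\smallskip
{\bf Step 3.} Since $0$ is regular, the multiplicities of the eigenvalues of $X+sY$ on the reducing subspace $\HH_u$ are constant near $s=0$. So $X|\HH_u$ has simple spectrum. If $\mathcal N$ is the eigenspace of $X$ containing $u$, the projection onto $\HH_u$ therefore acts on $\mathcal N$ as the projection onto $\bbC u$. If $\dim\mathcal N\ge2$, two choices of $u\in\mathcal N$ that are neither parallel nor orthogonal yield reducing projections that do not commute. This contradicts minimality and proves (i).

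For (ii), let $u$ be the top eigenvector. As $\lambda\to+\infty$, we have $\lambda w(\lambda)\to u$, while $f(\lambda)$ decreases to $0$. By~\eqref{eq:eigen}, for large $\lambda$ the vector $w(\lambda)$ is the top eigenvector in the direction $\arctan f(\lambda)$. It lies in one irreducible summand, and this is $\HH_1$ because $\lambda w(\lambda)$ is close to $u$. Hence $\HH_u=\HH_1$, and any $k$ of these vectors form a basis.
\end{proof}

\section{The main result}\label{se:main}

We keep assumption~\eqref{eq:standing}, and write $L=L_B$ and $C=C_B$. Given curved directions $\theta_1,\dots,\theta_k$, with unit top eigenvectors $u_1,\dots,u_k$, define the \emph{Gram pencil}
\[
G(x)=\big[\,u_j^*L(x)u_l\,\big]_{j,l=1}^k.
\]
Schur multiples of such pencils are used, for another purpose, in~\cite{S}. The simplicity of the top eigenvalues enters through the following lemma.

\begin{lemma}\label{le:schur}
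Let $k\le n$, and let $M$ be a $k\times k$ pencil such that $M\ge0$ on $C$, $M(\one)$ is invertible, and $M_{jj}(p(\theta_j))=0$ for each $j$. Then there is a constant matrix $S\ge0$ such that $M_{jl}(x)=S_{jl}G_{jl}(x)$ for all $j,l$ and $x$.
\end{lemma}

\begin{proof}
Write $M=\sum_rV_r^*LV_r$ as in Lemma~\ref{le:kraus}. The condition on $M_{jj}$ puts the $j$th column of each $V_r$ in $\ker L(p(\theta_j))$. By Proposition~\ref{pr:simple} this column equals $c_{rj}u_j$ for a scalar $c_{rj}$. Take $S_{jl}=\sum_r\bar c_{rj}c_{rl}$.
\end{proof}

The normal arc of a corner $z$ contains regular directions in its interior. By Lemma~\ref{le:boundary}~(ii) and Proposition~\ref{pr:simple}, the corner thus corresponds to a one-dimensional summand of $B$. Its position relative to the other summands is severely restricted.

\begin{lemma}\label{le:corner}
Let $z$ be a corner with normal arc $[\theta_1,\theta_2]$ and summand $\bbC v$. Let $\HH'$ be any other irreducible summand, and let $L'$ be the restriction of $L$ to it. Then
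\[
\dim\ker L'(p(\theta_1))+\dim\ker L'(p(\theta_2))\ge\dim\HH'.
\]
\end{lemma}

\begin{proof}
Write $L(x)v=\ell(x)v$. Consider the real linear maps $b:\bbR^3\to\HH'$ that do not depend on $x_0$ and satisfy
\[
b(p(\theta_j))\perp\ker L'(p(\theta_j)),\qquad j=1,2.
\]
Since $0<\theta_2-\theta_1<\pi$, the two values $b(p(\theta_j))$ can be prescribed independently. So these maps form a complex vector space of dimension $2\dim\HH'-r$, where $r$ is the left side of the inequality to be proved.

For such a map $b$, define $B'$ by
\[
x_1\re B'+x_2\im B'=b(x)v^*+v\,b(x)^*.
\]
Let $y\in\ker L(p(\theta))$. If $\theta\notin[\theta_1,\theta_2]$, then $\ell(p(\theta))>0$ and so $y\perp v$. If $\theta_1<\theta<\theta_2$, then $y\in\bbC v$, which is orthogonal to $\HH'$. If $\theta=\theta_j$, then $y\perp b(p(\theta_j))$ by the choice of $b$. In every case $\ip{y}{v}\ip{b(p(\theta))}{y}=0$, so $B'$ satisfies the hypothesis of Proposition~\ref{pr:rigid}.

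It follows that $b(x)v^*+v\,b(x)^*=i[V,L(x)]$ for some Hermitian $V$. Applying both sides to $v$ and projecting onto $\HH'$, we find
\[
b(x)=i\big(\ell(x)-L'(x)\big)P_{\HH'}Vv.
\]
The maps of this form fill a space of dimension at most $\dim\HH'$. Therefore $2\dim\HH'-r\le\dim\HH'$.
\end{proof}

\begin{theorem}\label{th:main}
For an $n\times n$ matrix $B$ the following are equivalent.
\begin{itemize}
\item[(a)] Every Hilbert space operator $A$ with $W(A)\subset W(B)$ dilates to $B\otimes I$.
\item[(b)] Every $n\times n$ matrix $A$ with $W(A)\subset W(B)$ dilates to $B\otimes I$.
\item[(c)] There are a direct summand $B_0$ of $B$ and scalars $\alpha\ne0$, $\beta$ such that $W(B_0)=W(B)$ and $\rank\im(\alpha B_0+\beta I)\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
If (c) holds and $W(A)\subset W(B)$, then $A\prec B_0\prec B$ by Theorem~\ref{th:rankone}. So (c) implies (a), and clearly (a) implies (b).

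Assume (b). If $W(B)$ lies on a line, then (c) holds with $B_0=B$ and rank zero. Otherwise we replace $B$ by the summand given by Lemma~\ref{le:minimal}~(ii), so that~\eqref{eq:standing} holds. We look for a summand $B_0$ with $W(B_0)=W(B)$ and a point $p\neq0$ with $\rank L_{B_0}(p)\le1$. This is enough, because $B_0$ has size at least two, and so $(p_1,p_2)\neq(0,0)$. The first two steps deal with curved directions and the third with corners.

\smallskip
{\bf Step 1.} Let $\theta_1,\theta_2$ be distinct curved directions, and let $G$ be their Gram pencil. We claim that $G_{12}$ is not identically zero.

Choose a nonzero real linear form $m$ that vanishes at $p(\theta_1)$ and $p(\theta_2)$. The function $\psi\mapsto m(p(\psi))$ is Lipschitz, so
\[
|m(p(\psi))|\le c\,|e^{i\psi}-e^{i\theta_1}|\,|e^{i\psi}-e^{i\theta_2}|
\]
for some $c$. By Lemma~\ref{le:boundary}~(i), for small $\varepsilon>0$ the pencil
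\[
M=\begin{pmatrix}G_{11}&\varepsilon m\\ \varepsilon m&G_{22}\end{pmatrix}
\]
is nonnegative at every $p(\psi)$ and positive definite at $\one$. Hence it is nonnegative on $C$. Lemma~\ref{le:schur} shows that $\varepsilon m$ is a multiple of $G_{12}$, which proves the claim.

As a consequence, the top eigenvectors in all curved directions lie in a single irreducible summand.

\smallskip
{\bf Step 2.} Suppose curved directions exist. Let $\HH_1$ be the summand just found, $k$ its dimension, and $L_1$ the restriction of $L$ to it. We have $k\ge2$, since otherwise $h''+h$ would vanish near a curved direction. We claim that
\begin{equation}\label{eq:rank one}
\rank L_1(p)\le1\quad\text{for some }p\in C\setminus\{0\}.
\end{equation}

By Proposition~\ref{pr:simple}~(ii), there are $k$ curved directions whose top eigenvectors form a basis of $\HH_1$. Let $G$ be their Gram pencil and $D$ its diagonal part. For $x$ in the interior of $C$, the matrix
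\[
\Gamma(x)=D(x)^{-1/2}G(x)D(x)^{-1/2}
\]
is positive, with all diagonal entries equal to $1$. Its norm is thus at most $k$.

Suppose that $\sup_x\|\Gamma(x)\|<\kappa<k$ for some $\kappa$. Then $M=\kappa D-G$ is positive definite on the interior of $C$, and it satisfies the hypotheses of Lemma~\ref{le:schur}. By Step~1 no entry of $G$ vanishes identically. So the matrix $S$ of that lemma can only be $\kappa I-J$, where $J$ has all entries equal to $1$. But $\kappa I-J$ has the negative eigenvalue $\kappa-k$, a contradiction.

There are therefore unit vectors $x^{(\nu)}$ in the interior of $C$ with $\|\Gamma(x^{(\nu)})\|\to k$. Passing to a subsequence, we have $x^{(\nu)}\to p$ and $\Gamma(x^{(\nu)})\to\Gamma_0$. The positive matrix $\Gamma_0$ has norm and trace both equal to $k$, so it has rank one. Then $G(p)=D(p)^{1/2}\Gamma_0D(p)^{1/2}$ has rank at most one. Since $G$ is congruent to $L_1$, this is~\eqref{eq:rank one}.

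\smallskip
{\bf Step 3.} Apply Lemma~\ref{le:corner} with $\HH'$ the summand of a second corner $z'$. It shows that $z'$ lies on one of the two extreme supporting lines at $z$. So any two corners lie on a common supporting line. If there are three corners, then $W(B)$ is the triangle they span. In that case we take for $B_0$ the sum of their three summands, and for $p$ the point $p(\theta)$ corresponding to a side.

Suppose now that there are at most two corners. By Lemma~\ref{le:boundary}~(iii) curved directions exist, and Step~2 applies. Let $B_0$ be the direct sum of $B|\HH_1$ and the summands of the corners. The same lemma gives $W(B_0)=W(B)$. It remains to find $p$ as in~\eqref{eq:rank one} at which the blocks of $L$ belonging to the corners vanish. If there are no corners we are done, so assume there is at least one.

Since $B|\HH_1$ is irreducible and $k\ge2$, we have $L_1(q)\ne0$ for $q\ne0$. Moreover, if $q,q'$ are linearly independent, then
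\begin{equation}\label{eq:disjoint}
\ker L_1(q)\cap\ker L_1(q')=\{0\},
\end{equation}
because a nonzero vector in the intersection would be an eigenvector of both $\re B$ and $\im B$.

If $k\ge3$, take $p$ from~\eqref{eq:rank one}. Its kernel is a hyperplane of $\HH_1$, so~\eqref{eq:disjoint} gives $\dim\ker L_1(q)\le1$ whenever $q$ is not a multiple of $p$. For each corner, Lemma~\ref{le:corner} with $\HH'=\HH_1$ then forces one of $p(\theta_1)$, $p(\theta_2)$ to be a multiple of $p$. The block of that corner thus vanishes at $p$.

If $k=2$, Lemma~\ref{le:corner} shows that both $L_1(p(\theta_1))$ and $L_1(p(\theta_2))$ have rank one, for each corner. Fix a corner. One of its two extreme supporting lines passes through all the corners, and we take the corresponding point $p(\theta_j)$ as $p$. This completes the proof.
\end{proof}

\section{Consequences}\label{se:cons}

Condition (c) is easy to check. A $2\times2$ matrix always satisfies it. For a reducible $3\times3$ matrix, either the $2\times2$ block has the same numerical range, or one uses a supporting line that meets the numerical ranges of both blocks. This recovers the theorems quoted in the introduction. The next statement includes the converse of the theorem of Ando and Arveson.

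\begin{corollary}\label{co:irreducible}
\textup{(i)} An irreducible $n\times n$ matrix is universal if and only if $\re(e^{-i\theta}B)$ has an eigenvalue of multiplicity at least $n-1$ for some $\theta$.

\textup{(ii)} Suppose $W(B)$ has nonempty interior and its boundary contains no segment. Then $B$ is universal if and only if it has a $2\times2$ direct summand with the same numerical range. In particular, $W(B)$ must be an elliptic disc.
\end{corollary}

\begin{proof}
Part (i) restates (c). For necessity in (ii), we may assume $B_0=X+iee^*$. The numerical range of the compression of $X$ to $e^\perp$ is $W(B_0)\cap\bbR$, which is a single point $\mu$. Hence $\operatorname{span}\{e,Xe\}$ reduces $B_0$, and $B_0=\mu$ on its complement. This span has dimension two, since $W(B_0)$ has interior. It contains a unit vector orthogonal to $e$, so $\mu$ belongs to the numerical range of the corresponding summand.
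\end{proof}

Next we describe the cones in $\bbR^3$ over which separability is decided by a single linear matrix inequality. In the language of~\cite{FNT}, these are the cones whose smallest operator system has a finite dimensional realization.

\begin{corollary}\label{co:cones}
Let $C\subset\bbR^3$ be a closed convex cone with nonempty interior that contains no line. The following are equivalent.
\begin{itemize}
\item[(a)] There is a matrix pencil $L$ such that a triple $Z$ of Hermitian matrices, of any size, is separable over $C$ if and only if $L(Z)\ge0$.
\item[(b)] There are $N\geq1$, real numbers $\mu_1,\dots,\mu_N$ and $c_1,\dots,c_N\ge0$ such that $C$ is linearly isomorphic to the closure of
\[
\Big\{(x_0,x_1,t):\ x_0+\mu_jx_1>0\text{ for all }j,\quad t\ge\sum_{j=1}^N\frac{c_jx_1^2}{x_0+\mu_jx_1}\Big\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $B=X+iee^*$ be a matrix, with $\|e\|=1$, and let $(y_j)$ be an orthonormal eigenbasis for the compression of $X$ to $e^\perp$, with eigenvalues $\mu_j$. A Schur complement shows that $C_B$ is the cone in (b), with $c_j=|\ip{Xe}{y_j}|^2$ and $t=x_0+\ip{Xe}{e}x_1+x_2$. All values of $\mu_j$ and $c_j$ occur in this way. The separable triples of a given size form a closed set, by Carath\'eodory's theorem. So (b) implies (a) by Lemma~\ref{le:separable}.

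Assume (a). After removing the common kernel of its coefficients, $L$ is positive definite on the interior of $C$. A congruence and a linear change of variables bring it to the form $L_B$, with $C=C_B$. Then (a) gives~\eqref{eq:cp} whenever $W(A)\subset W(B)$, so $B$ is universal. By Theorem~\ref{th:main}, $C=C_{B_0}$. Rank zero is excluded in (c) because $C$ contains no line, and (b) follows.
\end{proof}

The functions $x^2/(1+\mu x)$ are the building blocks of operator convex functions~\cite[Chapter~V]{Bh}. The cones in (b) are thus the cones over epigraphs of rational operator convex functions.

Finally, we return to unitary dilations and ask how many half-plane constraints can be imposed at once. The case of an arc below is the theorem of Choi and Li. For related obstructions in the setting of matrix polynomials, see~\cite{Z}.

\begin{corollary}\label{co:unitary}
Let $E\subset\bbT$ be a finite union of closed arcs and points, with at least three elements. The following are equivalent.
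\begin{itemize}
\item[(a)] Every contraction $T$ with $W(T)\subset\co E$ has a unitary dilation with spectrum in $E$.
\item[(b)] $E$ is the whole circle, an arc, an arc together with a point, or a set of three points.
\end{itemize}
\end{corollary}

\begin{proof}
Let $C$ be the cone generated by the points $(1,\re\zeta,\im\zeta)$, $\zeta\in E$. Let $\ell_1,\dots,\ell_r$ be linear forms, nonnegative on $C$, that define the chords closing the gaps of $E$. Put
\[
L(x)=\begin{pmatrix}x_0&x_1+ix_2\\x_1-ix_2&x_0\end{pmatrix}\oplus\ell_1(x)\oplus\dots\oplus\ell_r(x),\qquad Z_T=(I,\re T,\im T).
\]
The hypothesis on $T$ in (a) says that $L(Z_T)\ge0$. By the theorems of Arveson and Stinespring, the conclusion says that $M(Z_T)\ge0$ for every matrix pencil $M$ that is nonnegative on $C$. Every matrix triple $Z$ with $L(Z)\ge0$ is a limit of triples congruent to such $Z_T$. Now normalize $L$ to the form $L_B$, as in the previous proof. By~\eqref{eq:cp} and Lemma~\ref{le:kraus}, (a) holds if and only if $B$ is universal.

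The blocks of $L$ are irreducible and pairwise inequivalent. By Theorem~\ref{th:main}, (a) is therefore equivalent to the existence of a sum of blocks that defines $C$ and has rank at most one at some $p\ne0$. Such a sum must contain every $\ell_j$. If it contains the $2\times2$ block, then $p$ represents a point of $\bbT$ lying on all the chords. Such a point exists exactly in the first three cases of (b). If it does not, then $E$ is finite, and $p$ represents a point of the polygon $\co E$ lying on all sides but one. This is possible exactly for a triangle.
\end{proof}

\section{Final remarks}\label{se:final}

Our proof of necessity is confined to matrices, since Proposition~\ref{pr:rigid} rests on a compactness argument. The next case to consider is the following.

\begin{question}\label{qu:compact}
Let $B$ be compact, and suppose that every $A$ with $W(A)\subset\overline{W(B)}$ is the image of $B$ under a ucp map. Must $B\oplus0$ have a direct summand $B_0$ with $\overline{W(B_0)}=\overline{W(B)}$ and $\rank\im(\alpha B_0+\beta I)\le1$ for some $\alpha\neq0$ and $\beta$?
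\end{question}

\noindent{\bf 7.1.\ } There are irreducible infinite dimensional examples. The Volterra operator $\mathbf V$ on $L^2(0,1)$ has real part of rank one. By Theorem~\ref{th:rankone} and the description of the representations of the compact operators, every $A$ with $W(A)\subset\overline{W(\mathbf V)}$ dilates to $(\mathbf V\otimes I)\oplus0$.

\medskip
\noindent{\bf 7.2.\ } Some finiteness hypothesis is needed in Question~\ref{qu:compact}. Given any compact convex set $K\subset\bbC$, let $B$ be the direct sum of a sequence of matrices that is dense, in each size, among those with numerical range in $K$. Then $\overline{W(B)}=K$, and~\eqref{eq:cp} holds for every $A$ with $W(A)\subset K$.

\medskip
\noindent{\bf 7.3.\ } Theorem~\ref{th:main} classifies the matrix operator systems of dimension at most three on which every positive map is completely positive. We have not obtained a classification in higher dimensions. The deformation $i[Y,Q]$ used in Proposition~\ref{pr:simple} is specific to a pair of Hermitian matrices, and a substitute for it would have to be found.

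\end{document}
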